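\documentclass[numreferences]{kluwer}
\usepackage{amsmath}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fr}{{\rm free}}

\begin{document}
\begin{article}
\begin{opening}
\title{Propagation in weak crossed electric and magnetic fields:\\The approach to Wigner's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runningtitle{Propagation in weak crossed fields}
\begin{abstract}
An electric field $F$ perpendicular to a magnetic field $B$ broadens the Landau levels, and in weak fields many levels overlap once $F\gg B^2$. One might expect a source of electrons to behave as in free space from then on. We show that in two dimensions it does not. We derive a closed asymptotic expression for the energy Green function, with a uniform error bound. It consists of the free wave and two products of Airy functions of height $B^{5/3}/F$. The Green function and the source current tend to their free forms, uniformly in energy, if and only if $F\gg B^{5/3}$. Two applications are given. We find the sharp condition for convergence of the density of states in every $L^p$ norm, and we show that the three-dimensional photodetachment current tends to Wigner's law if and only if $F\gg B^3\log^2(1/B)$.
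\end{abstract}
\keywords{Green function. Crossed fields. Density of states. Photodetachment.}
\end{opening}

\section{Introduction}

The wave emitted by a monochromatic point source is the energy-dependent Green function, and the emitted current is proportional to the local density of states. In crossed uniform fields no closed form of the Green function is known. Kramer and Bracher \cite{KB} (see also \cite{KBK}) evaluated it numerically and wrote the two-dimensional density of states as a series of squared oscillator functions, one for each Landau level. They described the passage to a smooth spectrum by the ratio of level width to level spacing, which at fixed energy is proportional to $F/B^2$. They also noted that in three dimensions, without an electric field, Wigner's free-particle law emerges for $B\to0$ only after an energy average. The low-field limit of photodetachment had been discussed earlier in \cite{BIL}. The level series has been studied with collision broadening \cite{Gul}, and the resolvent in connection with impurity states \cite{GM}.

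Closed-orbit theory reproduces the oscillations of these spectra \cite{PD,K05}, but when the orbits are numerous the size of their sum is not evident. The closest rigorous work is that of Ivrii \cite[Section 1.2]{Ivrii}, who estimates the orbits one at a time in a study of the integrated density of states. In our notation, he bounds their contribution to the two-dimensional density of states by $O(B^{3/2}/F)$. This leaves open the range from $F\sim B^2$ to $F\sim B^{3/2}$, which includes the limit of high energy in fixed fields.

Here we settle this range. Van der Corput's method for exponential sums shows that the oscillations of different levels cancel, except at the classical edges of a level. The edges yield the expression (\ref{main}) for the full Green function, including its real part and its dependence on position. From it we obtain the necessary and sufficient condition $F\gg B^{5/3}$ for free-particle behaviour. We then determine the corresponding conditions for convergence in the mean, (\ref{mu}), and for three dimensions, (\ref{nu}).

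\section{Quantum sources and Landau levels}

In units $\hbar=2m=q=1$ the Larmor frequency equals $B$, and
\begin{equation}
\bH=(-\rmi\partial_x+By)^2-\partial_y^2-Fy,\qquad B,F>0 .
\end{equation}
We write $G(\br,\br';E)$ and $\varrho(\br,\br';E)$ for the kernels of $(E+\rmi0-\bH)^{-1}$ and $\delta(E-\bH)$. The local density of states is $\varrho(E)=\varrho(\bo,\bo;E)$, and a unit point source emits the current $2\pi\varrho(E)$ \cite{KB}. Without fields,
\[
G_\fr=-\tfrac{\rmi}{4}H_0^{(1)}(\sqrt E\,|\br-\br'|),\qquad
\varrho_\fr=\tfrac1{4\pi}J_0(\sqrt E\,|\br-\br'|).
\]
We put $\br-\br'=(X,Y)$ and introduce
\begin{equation}
v=\frac FB,\qquad h=\frac{2B^2}{F},\qquad \kappa=\frac{B^{5/3}}{F}=\tfrac12hB^{-1/3}.
\end{equation}
Here $v$ is the drift velocity.

Throughout, $I\subset(0,\infty)$ is a fixed compact interval of positive length, lying in the interior of $I'=[E_1,E_2]$ with $E_1>0$. The points $\br,\br'$ lie in a fixed disc about the origin. Positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on these data unless indicated. The fields are small. We call the drift \emph{slow} if $v\le v_0$, where $v_0$ is a sufficiently small constant. A \emph{weak-field limit} is any sequence $(B,F)\to(0,0)$.

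\subsection{Connection to the propagator}

A Galilei transformation of the purely magnetic propagator gives the known kernel of $\rme^{-\rmi t\bH}$,
\begin{gather}
K=\frac{B\,\rme^{\rmi S}}{4\pi\rmi\sin Bt},\label{K}\\
S=\frac B4\cot(Bt)\bigl[(X-vt)^2+Y^2\bigr]-\frac B2(X-vt)(y+y')+\frac{vX}2-\frac{v^2t}4 .\nonumber
\end{gather}
With the gauge phase $\gamma=-BX(y+y')/2$, expansion for $B|t|\le1$ yields
\begin{equation}\label{short}
K=\rme^{\rmi\gamma}K_\fr\bigl[1+O\bigl((B+F)|t|(1+t^2)\bigr)\bigr],\qquad |K_\fr|=\frac1{4\pi|t|}.
\end{equation}

\subsection{Density of states}

Let $u_n$ be the normalized oscillator functions, and put
\[
P_n=\sqrt{(2n+1)B},\qquad U_n(s)=B^{1/4}u_n(s/\sqrt B).
\]
The function $\rme^{\rmi kx}U_n(k-v/2+By)$ has energy $P_n^2+vk-v^2/4$. Summing over these states gives the level series \cite{KB,Ivrii}
\begin{gather}
\varrho=\sum_{n\ge0}\varrho_n,\qquad
\varrho_n=\frac{\rme^{\rmi k_nX}}{2\pi v}\,U_n(s_n+By)\,U_n(s_n+By'),\label{series}\\
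s_n=k_n-\frac v2=\frac{E-P_n^2-v^2/4}{v},\qquad D_n:=P_n^2-s_n^2=E-k_n^2 .\label{sn}
\end{gather}
The momenta $k_n$ form a lattice of spacing $h$. Level $n$ is classically allowed at the origin if $D_n>0$, and we then write $q_n=\sqrt{D_n}$. For the levels of interest this happens between the two \emph{edges} $E_n^\pm$, at which $s_n=\pm P_n$. The edges, and the natural variables near them, are
\begin{equation}\label{edges}
E_n^\pm=\Bigl(P_n\pm\frac v2\Bigr)^2,\qquad
z_n^\pm=\pm\frac{E-E_n^\pm}{w_n},\qquad w_n=\frac{F}{(2P_nB)^{1/3}} .
\end{equation}

\subsection{Oscillator functions of high order}\label{sec:osc}

We use Olver's uniform approximation \cite{Olver}. Let $N=2n+1$, and let $\zeta(t)$ be the smooth increasing solution of $\zeta\zeta'^2=t^2-1$ with $\zeta(1)=0$. Put $Z=N^{2/3}\zeta(t)$. For large $N$, uniformly in $t\ge0$,
\[
u_n(\sqrt N\,t)=\frac{\sqrt2\,N^{-1/12}}{\sqrt{\zeta'(t)}}
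\left[\Ai(Z)+O\!\left(\frac{\rme^{-\frac23Z_+^{3/2}}}{N(1+|Z|)^{1/4}}\right)\right].
\]
Here and below $a_\pm=\max(\pm a,0)$. Negative arguments follow by parity.

Call a level \emph{active} if $E_1/2\le P_n^2\le2E_2$. For active levels, with $D=P_n^2-s^2$, the asymptotics of $\Ai$ give
\begin{gather}
U_n(s)^2\le CB\,(|D|+B^{2/3})^{-1/2}\,\rme^{-cD_-/B^{2/3}},\label{O1}\\
U_n(s)=\sqrt{\frac{2B}{\pi}}\,D^{-1/4}\Bigl[\cos\Bigl(\frac{A}{2B}-\frac\pi4\Bigr)+O(BD^{-3/2})\Bigr]\quad(D\ge B^{2/3}),\label{O2}
\end{gather}
where $A=2\int_s^{P_n}(P_n^2-t^2)^{1/2}\rmd t$. If $z=(2P_n)^{1/3}B^{-2/3}(|s|-P_n)$ satisfies $|z|\le B^{-1/6}$, then
\begin{equation}\label{O3}
U_n(s+By)U_n(s+By')=\frac{2B^{2/3}}{(2P_n)^{1/3}}\bigl[\Ai^2(z)+O(B^{1/3})\bigr].
\end{equation}
Indeed, the shifts and the linearization of $\zeta$ change the Airy argument by $O(B^{1/3})$, and $\Ai(z)\Ai'(z')$ is bounded for $|z-z'|\le1$. For $s=s_n$, the variable $z$ is $z_n^\pm$ with the sign of $s_n$. Finally, for every $n$,
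\begin{equation}\label{O4}
|U_n(s)|\le CB^{1/4}\rme^{-cs^2/B}\qquad(s^2\ge2P_n^2).
\end{equation}
We record four consequences for slow drift.

\paragraph*{Inactive levels}
For $E\in I'$ these have $|s_n|\ge c(1+P_n^2)/v$. By (\ref{O4}) their total contribution to (\ref{series}) is $O(B)$, and we omit them in two dimensions.

\paragraph*{A crude bound}
If $F\ge B^2$, then (\ref{O4}), the bound $|u_n|\le1$ and the ladder relation for $u_n'$ give, for all real $E$,
\begin{equation}\label{crude}
|\varrho|+|\partial_E\varrho|\le C\bigl[(1+|E|)/B\bigr]^C .
\end{equation}

\paragraph*{Levels near an edge}
Take $E\in I'$ and any set of levels with $D_n<\varepsilon^2$, where $\varepsilon$ is small. Let $D_*$ be the least $|D_n|$ in the set. Then
\begin{equation}\label{edgesum}
\sum|\varrho_n|\le C\bigl[\varepsilon+B^{1/3}+h\,(D_*+B^{2/3})^{-1/2}\bigr].
\end{equation}
The shift $By$ only alters the constants in (\ref{O1}). As a function of $k$, with $D=E-k^2$, that bound is monotone on each side of $\pm\sqrt E$. On each of these four pieces the lattice sum is at most the integral plus the largest term.

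\paragraph*{A lower bound}
For an active level and $CB^{2/3}\le d\le c$,
\begin{equation}\label{lower}
\bigl|\{s>0:\ d\le D\le2d,\ U_n(s)^2\ge cBd^{-1/2}\}\bigr|\ge cd .
\end{equation}
The interval in question has length $\asymp d$. On it the phase in (\ref{O2}) has derivative $\asymp\sqrt d/B$ and runs through many periods, and the error term is small.

\section{Matter waves in weak crossed fields}

Our main result is the following. For $B^2\le F\le v_0B$, uniformly in $E\in I$ and in $\br,\br'$,
\begin{equation}\label{main}
\begin{split}
G=G_\fr&+\kappa\sum_\pm\frac{\rme^{\pm\rmi\sqrt E\,X}}{(2P_n)^{1/3}}\,
\Ai(z_n^\pm)\bigl[\pm\Bi(z_n^\pm)-\rmi\Ai(z_n^\pm)\bigr]\\
&+O\bigl((1+\kappa)\,B^{1/60}\log(1/B)\bigr).
\end{split}
\end{equation}
For each sign, $n$ denotes a level whose edge $E_n^\pm$ is nearest to $E$. The difference $G-G_\fr$ is continuous, and the formula includes $\br=\br'$. The corrections are plane waves running along and against the drift. We prove (\ref{main}) in Sections~\ref{sec:kernel} and \ref{sec:green}, and treat $v\ge v_0$ in Section~\ref{sec:fast}.

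\subsection{Summation of the Landau levels}\label{sec:kernel}

Let $E\in I'$ and $B^2\le F\le v_0B$, so that $h\le2$.

\paragraph*{Interior levels}
Let $\varepsilon\ge B^{1/12}$ be small, and consider the levels with $q_n\ge\varepsilon$. Write $A_n$ for $A$ at $s=s_n$. The shift $By$ changes $A_n/2B$ by $-q_ny+O(B/q_n)$, so (\ref{O2}) gives
\[
\varrho_n=\frac{h\,\rme^{\rmi k_nX}}{4\pi^2q_n}\Bigl[\cos(q_nY)+\sin\Bigl(\frac{A_n}B-q_n(y+y')\Bigr)+O(Bq_n^{-3})\Bigr].
\]
The cosine terms form a Riemann sum for
\[
\frac1{4\pi^2}\int_{-\sqrt E}^{\sqrt E}\rme^{\rmi kX}\cos(qY)\,\frac{\rmd k}{q}=\varrho_\fr,\qquad q=\sqrt{E-k^2}.
\]
The integrand has variation $O(1/\varepsilon)$ on $q\ge\varepsilon$, and the rest of the integral is $O(\varepsilon)$. The error terms add up to $O(B\varepsilon^{-4})=O(\varepsilon)$. Hence
\begin{gather}
\sum_{q_n\ge\varepsilon}\varrho_n=\varrho_\fr+\Sigma_\varepsilon+O(\varepsilon+h/\varepsilon),\label{interior}\\
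\Sigma_\varepsilon=\frac h{4\pi^2}\sum_{q_n\ge\varepsilon}\frac{\rme^{\rmi k_nX}}{q_n}\sin\Bigl(\frac{A_n}B-q_n(y+y')\Bigr).\nonumber
\end{gather}
For the rest of this subsection we take $\varepsilon=B^{1/12}$.

\paragraph*{Cancellation of the oscillations}
Van der Corput's estimate \cite[Theorems 5.11 and 5.13]{Tit} reads as follows. Let $j\ge3$ and $R=2^{j-1}$. If a real smooth function satisfies $|f^{(j)}|\asymp\lambda$ on an interval of length at most $\ell$, where $\ell\ge1$, then the sum over the integers in that interval obeys
\begin{equation}\label{vdc}
\Bigl|\sum\rme^{2\pi\rmi f(n)}\Bigr|\le C\bigl[\ell\,\lambda^{1/(2R-2)}+\ell^{1-2/R}\lambda^{-1/(2R-2)}\bigr].
\end{equation}

At fixed $E$, regard $A_n$ as the value at $k_n$ of a function $A(k)$, obtained by inserting $s=k-v/2$ and $P^2=E-vk+v^2/4$. With $\theta=\arccos(s/P)$,
\[
A'=-2q-v\theta,\qquad \theta'=-\frac{E-vk/2}{P^2q}.
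\]
Thus $\theta^{(j-1)}=O(q^{3-2j})$. On the other hand,
\[
-q''=\frac E{q^3},\qquad -q''''=\frac{3E(E+4k^2)}{q^7}.
\]
For small $v_0$ we conclude that $A^{(j)}\asymp q^{3-2j}$ for $j=3$ and $j=5$. These odd derivatives have no zeros, unlike $A''$.

Suppose $h\le B^{3/10}$. Split $\Sigma_\varepsilon$ according to the sign of $k_n$ and into dyadic blocks $\rho\le q_n<2\rho$. On a block, (\ref{vdc}) applies to $f(n)=A(k_n)/2\pi B$ with $\ell\asymp\rho^2/h\ge1$ and $\lambda=h^j\rho^{3-2j}/B$. The weights $hq^{-1}\rme^{\rmi kX\pm\rmi q(y+y')}$ have size and variation $O(h/\rho)$. By partial summation a block contributes at most a constant times
\begin{align*}
&\rho^{1/2}\bigl(h^{1/2}B^{-1/6}+B^{1/6}\bigr)&&(j=3),\\
&\rho^{23/30}h^{1/6}B^{-1/30}+\rho^{59/60}h^{-1/24}B^{1/30}&&(j=5).
\end{align*}
Both bounds can be summed over dyadic $\rho$. The first gives
\begin{equation}\label{third}
|\Sigma_\varepsilon|\le C(\kappa^{1/2}+B^{1/6}),
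\end{equation}
which is $O(B^{1/30})$ for $h\le B^{2/5}$. The second gives $O(B^{1/60})$ for $B^{2/5}\le h\le B^{3/10}$.

If $h>B^{3/10}$, then $2\kappa>B^{-1/30}$. The trivial bound $C(1+h/\varepsilon)$ is then $O(\kappa B^{1/30})$. In all cases,
\begin{equation}\label{osc}
\Sigma_\varepsilon=O\bigl((1+\kappa)B^{1/60}\bigr).
\end{equation}

\paragraph*{The edges}
If $h<B^{1/2}$, the levels with $D_n<\varepsilon^2$ contribute $O(B^{1/12})$ by (\ref{edgesum}). In this case we put $M=0$.

If $h\ge B^{1/2}$, choose a smooth cutoff $\psi$, supported in $[-c_1,c_1]$ and equal to one on $[-c_1/2,c_1/2]$. Summing over active levels, put
\[
M=\sum_{n,\pm}M_n^\pm,\qquad
M_n^\pm=\frac{\kappa\,\rme^{\pm\rmi\sqrt{E_n^\pm}X}}{\pi(2P_n)^{1/3}}\,\Ai^2(z_n^\pm)\,\psi(B^{1/6}z_n^\pm).
\]
Consecutive edges of the same sign are between $B$ and $3B$ apart. Since $w_nB^{-1/6}\le CB^{3/2}/h\le CB$, we can fix $c_1$ so that $M_n^\pm$ is supported within $B/4$ of $E_n^\pm$.

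For each sign, at most one level has $|z_n^\pm|\le c_1B^{-1/6}/2$. For that level $k_n=\pm\sqrt{E_n^\pm}+O(B^{1/2})$, and (\ref{O3}) gives $\varrho_n=M_n^\pm+O(\kappa B^{1/3})$. All other levels have $|D_n|\ge cB^{1/2}$. By (\ref{edgesum}), those with $D_n<\varepsilon^2$ contribute $O((1+\kappa)B^{1/12})$. At most two further terms of $M$ are nonzero, and they are $O(\kappa B^{1/12})$.

Together with (\ref{interior}) and $h/\varepsilon=2\kappa B^{1/4}$, this proves on $I'$
\begin{equation}\label{kernel}
\varrho=\varrho_\fr+M+\Sigma_\varepsilon+O\bigl((1+\kappa)B^{1/12}\bigr).
\end{equation}

\subsection{Construction of the Green function}\label{sec:green}

Let $E\in I$, and let $\chi$ be a smooth cutoff supported in $I'$ and equal to one near $I$. By the spectral theorem, $G$ is the sum of ${\cal T}[\chi\varrho]$ and the kernel of $f(\bH)$, where
\[
{\cal T}[g]=\int\frac{g(E')\,\rmd E'}{E-E'+\rmi0},\qquad f(\lambda)=\frac{1-\chi(\lambda)}{E-\lambda}.
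\]
The same decomposition holds for $G_\fr$.

\paragraph*{Distant energies}
Write $f(\lambda)=\int a(t)\rme^{-\rmi\lambda t}\rmd t$. The function $a$ is bounded, because $f(\lambda)-(\rmi-\lambda)^{-1}$ is integrable. Away from $t=0$ it is smooth and decays rapidly with all derivatives. Split $a$ smoothly at $|t|\asymp B^{-1/2}$.

The long-time part defines a function of $\lambda$ that is $O(B^m(1+|\lambda|)^{-m})$ for every $m$. By (\ref{crude}) its kernel is $O(B)$, with or without fields. In the short-time part, (\ref{short}) allows us to replace $K$ by $\rme^{\rmi\gamma}K_\fr$ with an error $O(B)$. The free kernel has only a logarithmic singularity and $\gamma=O(B|\br-\br'|)$, so dropping $\rme^{\rmi\gamma}$ also costs $O(B)$. All these differences are continuous in $\br,\br'$. Therefore
\begin{equation}\label{hilbert}
G-G_\fr={\cal T}[\chi(\varrho-\varrho_\fr)]+O(B).
\end{equation}

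\paragraph*{The remainder}
For $g$ supported in $I'$, splitting the integral at $|E-E'|=\delta<1/2$ gives
\[
|{\cal T}[g]|\le C\log(1/\delta)\sup|g|+2\delta\sup|g'| .
\]
Take $g=\chi(\varrho-\varrho_\fr-M)$. Its size is controlled by (\ref{osc}) and (\ref{kernel}). Its derivative is $O(B^{-C})$, by (\ref{crude}) and the definition of $M$. Choosing for $\delta$ a high power of $B$, we find that ${\cal T}[g]$ lies within the error in (\ref{main}).

If $h<B^{1/2}$, then $\kappa<B^{1/6}$. As $\Ai^2$ and $\Ai\,\Bi$ are bounded on the real axis, the Airy terms also lie within that error, and (\ref{main}) follows.

\paragraph*{The peaks}
Let $h\ge B^{1/2}$. Each peak satisfies $\int|M_n^\pm|\,\rmd E'\le C\kappa w_nB^{-1/12}\le CB^{5/4}$. The $j$th neighbour of the nearest peak is supported at distance at least $jB/4$ from $E$. All peaks other than the nearest of each sign therefore contribute $O(B^{1/4}\log(1/B))$ to ${\cal T}[\chi M]$.

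On the two nearest peaks $\chi=1$. For them we use the spectral representation of the one-dimensional Green function in a uniform force field \cite{Bra},
\begin{equation}\label{airy}
\int_{-\infty}^\infty\frac{\Ai^2(z')\,\rmd z'}{z'-z+\rmi0}=-\pi\Ai(z)\bigl[\Bi(z)+\rmi\Ai(z)\bigr].
\end{equation}
This applies directly at a lower edge. At an upper edge $z$ increases with $E$, and we need the negative complex conjugate of (\ref{airy}).

The cutoff $\psi$ removes from $\Ai^2(z')$ a function that has bounded derivative and size $O((B^{-1/6}+|z'|)^{-1/2})$. Splitting at $|z-z'|=B$ shows that its transform is $O(B^{1/12}\log(1/B))$, uniformly in $z$. Finally, $\sqrt{E_n^\pm}=\sqrt E+O(B)$ for the nearest edges. Inserting these results into (\ref{hilbert}) completes the proof of (\ref{main}).

\subsection{Fast drift}\label{sec:fast}

We now show that $G-G_\fr\to0$ uniformly in any weak-field limit with $v\ge v_0$. We use $G=-\rmi\int_0^\infty\rme^{\rmi(E+\rmi0)t}K\,\rmd t$. Put $b=1/v$, $\tau=Ft$ and $\sigma=Bt=b\tau$. Then (\ref{K}) becomes
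\begin{gather*}
S=\frac{S_b(\tau)}F+\frac{X(1-\sigma\cot\sigma)}{2b}+\frac{\tau(y+y')}2+\frac{F|\br-\br'|^2\sigma\cot\sigma}{4\tau}+\gamma,\\
S_b=\frac{\tau(\sigma\cot\sigma-1)}{4b^2},\qquad
V_b:=-S_b'=\frac{\sigma^2+(1-\sigma\cot\sigma)^2}{4b^2}\ge\frac{\tau^2}4 .
\end{gather*}
Let $\Phi=Et+S$. Fix $\tau_0$ so small that $\sigma\le1$ and $V_b\le E_1/4$ for $\tau\le2\tau_0$. We divide the integral smoothly among three regions.

\emph{(i) $\tau\le2\tau_0$.} For any fixed $T$, the part $t\le T$ differs from its free counterpart by $o(1)$, according to (\ref{short}). For $t\ge T$ with $T$ large we have $\Phi'\ge E_1/2$ and $\Phi''=O(1/t)$. The amplitude is $O(1/t)$ and its derivative is $O(1/t^2)$. Integration by parts bounds this part by $C/T$, and likewise the free integral over $t\ge T$.

\emph{(ii) $\tau\ge\tau_0$ and $V_b\le4E_2$.} With $b=0$ included, this is a compact set of points $(b,\tau)$, on which $S_b$ is analytic. At each point some derivative $S_b^{(j)}$ with $j\ge2$ is nonzero, because $V_b$ is nowhere locally constant in $\tau$. In the variable $\tau$ the phase is $(E\tau+S_b)/F$, and the remaining factors are smooth and bounded. We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: on an interval,
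\begin{equation}\label{vdcint}
\Bigl|\int g\,\rme^{\rmi\phi}\Bigr|\le C_j\lambda^{-1/j}\bigl(\sup|g|+{\rm Var}\,g\bigr)\quad\text{if }|\phi^{(j)}|\ge\lambda,\ j\ge2 .
\end{equation}
A finite covering then gives the bound $O(F^c)$.

\emph{(iii) $V_b\ge2E_2$.} Here $\tau\ge\tau_0$. The function $Q=\Phi'\sin^2\sigma$ equals
\[
\Bigl[E+\frac{F(y+y')}2-V_b\Bigr]\sin^2\sigma+\frac{FX}2(\sigma-\sin\sigma\cos\sigma)-\frac{B^2|\br-\br'|^2}4 .
\]
The term $V_b\sin^2\sigma=(\sigma^2-\sigma\sin2\sigma+\sin^2\sigma)/4b^2$ dominates. Hence
\[
|Q|\asymp\frac{\sigma^4}{b^2(1+\sigma^2)},\qquad \Bigl|\frac{\rmd Q}{\rmd\sigma}\Bigr|\le C|Q|\Bigl(1+\frac1\sigma\Bigr).
\]
We integrate by parts between consecutive zeros of $\sin\sigma$. The boundary terms are proportional to $B\sin\sigma/Q$ and vanish. Derivatives of the cutoff contribute $O(F)$, and the rest is at most
\[
CBb^2\int_{b\tau_0}^\infty\frac{1+\sigma^2}{\sigma^4}\,\rmd\sigma=O(F).
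\]
Letting first the fields tend to zero and then $T\to\infty$ proves the claim.

\section{Application: Overlap of Landau levels}

\subsection{Uniform convergence}\label{sec:uniform}

In every weak-field limit the following statements are equivalent:
\begin{enumerate}
\item $G-G_\fr\to0$, uniformly in $E\in I$ and in $\br,\br'$.
\item $\varrho(E)\to1/4\pi$, uniformly on $I$.
\item $B^{5/3}/F\to0$.
\end{enumerate}
By passing to subsequences, it suffices to consider three ranges. For $v\ge v_0$ all three statements hold, by Section~\ref{sec:fast} and $\varrho(E)=-\Im G(\bo,\bo;E)/\pi$.

For $B^2\le F\le v_0B$, formula (\ref{main}) gives $|G-G_\fr|\le C\kappa+o(1)$. Its imaginary part reads
\begin{equation}\label{dos}
\varrho(E)=\frac1{4\pi}+\frac\kappa\pi\sum_\pm\frac{\Ai^2(z_n^\pm)}{(2P_n)^{1/3}}+o(1+\kappa).
\end{equation}
At an edge $E=E_n^+$ the excess over $1/4\pi$ is therefore at least $c\kappa-o(1)$. This proves the equivalence in the second range.

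For $F<B^2$ we have $\kappa\to\infty$, and (\ref{O3}) gives $\varrho(E_n^+)\ge\varrho_n(E_n^+)\ge c\kappa$. All three statements then fail.

\paragraph*{Comparison with the overlap ratio}
The ratio of width to spacing used in \cite{KB} equals $2\sqrt E/h$, the number of classically allowed levels. In terms of the index $n\approx E/2B$, the third statement says that this number must be large compared with $n^{1/3}$. With the width $\Gamma=F/\sqrt B$ of \cite{KB}, the condition is
\[
\Gamma/\hbar\omega_L\gg n^{-1/6},
\]
whereas overlap requires only $\Gamma/\hbar\omega_L\gg n^{-1/2}$. For $F=B^{9/5}$, for example, the number of overlapping levels diverges like $B^{-1/5}$, and yet the peaks of the current grow like $B^{-2/15}$. Equation (\ref{dos}) also shows that for bounded $\kappa$ the deviation has one sign: the dips below the free value have disappeared, and only peaks remain.

\paragraph*{High energies in fixed fields}
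Rescaling lengths gives $\varrho(E;B,F)=\varrho(1;B/E,F/E^{3/2})$. For fixed $B,F$ and $E\to\infty$, the rescaled parameters satisfy $v\asymp h\asymp E^{-1/2}$ and $\kappa\asymp E^{-1/6}$. From (\ref{third}) and (\ref{kernel}),
\begin{equation}
\varrho(E)=\frac1{4\pi}+O(E^{-1/12})\qquad(E\to\infty).
\end{equation}
The ratio $B^{3/2}/F$ is invariant under this scaling, so the bound of \cite{Ivrii} quoted in the Introduction gives only $O(1)$ here.

\subsection{Convergence in the mean}

The peaks are narrow, and a weaker norm is less sensitive to them. For $1\le p<\infty$ and every weak-field limit, $\varrho\to1/4\pi$ in $L^p(I)$ if and only if $\mu_p\to0$, where
\begin{equation}\label{mu}
\mu_p=\frac1F\times
\begin{cases}
B^2&(1\le p<2),\\
B^2\log(1/B)&(p=2),\\
B^{(5p-4)/(3p-3)}&(p>2).
\end{cases}
\end{equation}
The overlap criterion is thus the exact condition precisely when $p<2$. For $v\ge v_0$ both sides of the equivalence hold, so we assume slow drift. Constants may now depend on $p$.

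\paragraph*{Sufficiency}
If $\mu_p\to0$, then $h\to0$. Fix a small $\varepsilon$, and let $d_\pm(E)$ be the distance from $\pm\sqrt E$ to the lattice $\{k_n\}$. By (\ref{edgesum}) and (\ref{interior}),
\begin{equation}\label{split}
\Bigl|\varrho-\frac1{4\pi}\Bigr|\le|\Sigma_\varepsilon|+C\varepsilon+o(1)+Ch\sum_\pm(d_\pm+B^{2/3})^{-1/2}.
\end{equation}
The function $k_0(E)\mp\sqrt E$ has derivative $\asymp1/v$, and $d_\pm$ is its distance from the multiples of $h$. The $p$th power of the last term in (\ref{split}) therefore has an integral over $I$ of at most
\[
Ch^{p-1}\int_0^h(t+B^{2/3})^{-p/2}\,\rmd t .
\]
This is $O(h^{p/2})$ for $p<2$ and $O(\mu_p^{p-1})$ for $p\ge2$, and it tends to zero.

We estimate $\Sigma_\varepsilon$ in mean square. At fixed $n$ we have $\rmd^2A_n/\rmd E^2=2s_n/(v^2q_n)$. At fixed $E$, the function $s/q=(k-v/2)/\sqrt{E-k^2}$ has $k$-derivative $(E-vk/2)/q^3\ge c$. Consequently
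\[
\Bigl|\frac{\rmd^2}{\rmd E^2}\frac{A_n-A_m}{B}\Bigr|\ge\frac{c\,|n-m|\,h}{v^2B}.
\]
The energies with $q_n,q_m\ge\varepsilon$ form an interval of length $O(v)$, which is empty unless $|n-m|\le C/h$. On it, $1/(q_nq_m)$ has size and variation $O(\varepsilon^{-2})$. There are $O(1/B)$ active levels, so (\ref{vdcint}) with $j=2$ gives
\[
\int_I|\Sigma_\varepsilon|^2\,\rmd E\le\frac{Ch^2v}{\varepsilon^2B}\Bigl[1+\sum_{1\le l\le C/h}\Bigl(\frac B{lh}\Bigr)^{1/2}\Bigr]\le\frac{C(h+B^{1/2})}{\varepsilon^2}.
\]
Since also $|\Sigma_\varepsilon|\le C/\varepsilon$, it follows that $\Sigma_\varepsilon\to0$ in $L^p(I)$. Letting $\varepsilon\to0$ in (\ref{split}) proves convergence.

\paragraph*{Necessity}
Suppose $\mu_p\ge c$ along a subsequence. Then $h\gg B^{1/3}$ and $v\to0$, so at least $c/B$ levels have both edges in $I$. On the diagonal every $\varrho_n$ is nonnegative, and $t\mapsto(t-1/4\pi)_+^p$ is superadditive for $t\ge0$. Hence
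\[
\int_I\Bigl|\varrho-\frac1{4\pi}\Bigr|^p\rmd E\ge\sum_n\int_I\Bigl(\varrho_n-\frac1{4\pi}\Bigr)_+^p\rmd E\ge c\,h^{p-1}\sum_dd^{\,1-p/2}.
\]
The last sum runs over dyadic $d$ between $CB^{2/3}$ and $c\min(1,h^2)$. We used (\ref{lower}): for each such $d$, the bound $\varrho_n\ge chd^{-1/2}\ge1/2\pi$ holds on a set of energies of measure at least $cvd$.

For $p<2$ we keep the largest $d$. For $p=2$ there are at least $c\log(1/B)$ terms. For $p>2$ we keep the smallest $d$. In each case the right side is at least $c\mu_p^{p-1}$, and convergence fails.

\section{Application: Photodetachment}

An ion that moves across a magnetic field with velocity $v$ sees a perpendicular electric field $F=vB$. In the point-source model of \cite{KB}, its $s$-wave detachment rate is proportional to
\begin{equation}\label{conv}
\varrho^{(3D)}(E)=\frac1{2\pi}\int_{-\infty}^E\frac{\varrho(E')\,\rmd E'}{\sqrt{E-E'}} .
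\end{equation}
Wigner's law is the free value $\sqrt E/4\pi^2$. We show that, in every weak-field limit, $\varrho^{(3D)}$ tends to Wigner's law uniformly on $I$ if and only if
\begin{equation}\label{nu}
\nu:=\sqrt{B^3/F}\;\log(1/B)\to0 .
\end{equation}

\paragraph*{Slow ions}
Assume $v\to0$. Inserting (\ref{series}) into (\ref{conv}) gives
\[
\varrho^{(3D)}=\frac{B}{4\pi^2\sqrt v}\sum_{n\ge0}W_n(s_n),\qquad
W_n(s)=\int_{-\infty}^s\frac{U_n(t)^2\,\rmd t}{B\sqrt{s-t}} .
\]
Levels with $P_n^2>2E_2$ have $s_n\le-cP_n^2/v$ and contribute $O(B)$, by (\ref{O4}). For the others put $L=4\sqrt{E_2}$. The probability density $U_n^2/B$ obeys the Gaussian bound (\ref{O4}) for $|t|\ge L/2$. Expanding the square root for $|t|\le|s|/2$, we obtain for $|s|>L$
\[
W_n(s)=\Theta(s)\,|s|^{-1/2}+O(|s|^{-3/2}).
\]
The points $s_n=s_0-nh$ have $vs_0=E-B-v^2/4$. Comparison of the sum over $|s_n|>L$ with an integral gives $2\sqrt{s_0}/h+O(1+1/h)$. Since $B/h=v/2$, we arrive at
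\begin{equation}\label{near}
\varrho^{(3D)}=\frac{\sqrt E}{4\pi^2}+\frac B{4\pi^2\sqrt v}\sum_{|s_n|\le L}W_n(s_n)+O\Bigl(\sqrt v+\frac B{\sqrt v}\Bigr).
\end{equation}

The remaining levels are active. Convolving the two inverse square roots in (\ref{O1}) and in $W_n$ yields
\[
W_n(s_n)\le C\log\Bigl(2+\frac1{|D_n|+B^{2/3}}\Bigr).
\]
As a function of $k_n$ this bound is piecewise monotone, with bounded integral and maximum $O(\log(1/B))$. The sum in (\ref{near}) is thus $O(1/h+\log(1/B))$.

Conversely, all its terms are nonnegative. At $E=E_n^+$ one of them is $W_n(P_n)$. By (\ref{lower}), each dyadic range of $D$ between $CB^{2/3}$ and $c$ contributes at least a constant to it, so $W_n(P_n)\ge c\log(1/B)$. As $B/\sqrt v=o(\nu)$, we conclude that
\begin{equation}
c\nu-C\sqrt v\;\le\;\sup_{E\in I}\Bigl|\varrho^{(3D)}(E)-\frac{\sqrt E}{4\pi^2}\Bigr|\;\le\;C(\nu+\sqrt v).
\end{equation}
This proves the criterion (\ref{nu}) when $v\to0$.

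\paragraph*{Fast ions}
If $v$ is bounded below, then $\nu\to0$, and we must prove convergence. Split the integrand of (\ref{conv}) with the cutoff $\chi$. The part containing $\chi$ converges uniformly, by Section~\ref{sec:uniform} applied to $I'$. For the other part, Mehler's formula and (\ref{series}) give, for every $\beta>0$,
\[
\int\rme^{-\beta E}\varrho(E)\,\rmd E=\frac{B\exp\bigl[\tfrac14v^2\beta(B\beta\coth B\beta-1)\bigr]}{4\pi\sinh B\beta}\longrightarrow\frac1{4\pi\beta}.
\]
The finite measures $\rme^{-E'}\varrho(E')\,\rmd E'$ therefore converge weakly to their free counterpart. The functions $\rme^{E'}(1-\chi(E'))\,\Theta(E-E')\,|E-E'|^{-1/2}$, with $E\in I$, are uniformly bounded and equicontinuous. This part thus converges uniformly as well. Passing to subsequences proves the criterion in general.

For a single ion, (\ref{nu}) means that its speed, relative to that of the electron, must be large compared with $(\log n/n)^2$. Overlap of the levels would require a relative speed of order $1/n$. Wigner's law therefore holds without any energy average well before the levels overlap.

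\section{Conclusions}

In weak crossed fields the oscillations of overlapping Landau levels cancel, and the Green function reduces to the free wave plus the two edge terms in (\ref{main}). The edges decide when a source behaves as in free space. In two dimensions this requires $F\gg B^{5/3}$, which is more than overlap of the levels. In three dimensions it requires only $F\gg B^3\log^2(1/B)$.

These conditions and those in (\ref{mu}) are sharp. We do not claim that the error exponents $1/60$ and $1/12$ are optimal, and (\ref{main}) is an asymptotic formula rather than an exact one. Disorder, interactions and an electric field component along the magnetic field have not been treated.

\begin{thebibliography}{99}
\bibitem{KB} T.~Kramer and C.~Bracher, Propagation in crossed electric and magnetic fields: The quantum source approach, in \emph{Symmetries in Science XI}, Kluwer (2004), 317--353; arXiv:cond-mat/0309424.
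\bibitem{KBK} T.~Kramer, C.~Bracher and M.~Kleber, Electron propagation in crossed magnetic and electric fields, \emph{J. Opt. B} {\bf 6} (2004) 21.
\bibitem{BIL} W.~A.~M.~Blumberg, W.~M.~Itano and D.~J.~Larson, Theory of the photodetachment of negative ions in a magnetic field, \emph{Phys. Rev. A} {\bf 19} (1979) 139.
\bibitem{Gul} S.~Erden Gulebaglan, I.~Sokmen, A.~Siddiki and R.~R.~Gerhardts, Local density of states of two-dimensional electron systems under strong in-plane electric and perpendicular magnetic fields, arXiv:1105.2026.
\bibitem{GM} S.~Gyger and P.~A.~Martin, Lifetimes of impurity states in crossed magnetic and electric fields, \emph{J. Math. Phys.} {\bf 40} (1999) 3275.
\bibitem{PD} A.~D.~Peters and J.~B.~Delos, Photodetachment cross section of H$^-$ in crossed electric and magnetic fields I, II, \emph{Phys. Rev. A} {\bf 47} (1993) 3020, 3036.
\bibitem{K05} T.~Kramer, Electron drift orbits in crossed electromagnetic fields and the quantum Hall effect, arXiv:cond-mat/0512690.
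\bibitem{Ivrii} V.~Ivrii, 2D- and 3D-magnetic Schr\"odinger operators: Short loops, pointwise spectral asymptotics and asymptotics of Dirac energy, arXiv:1008.3587.
\bibitem{Olver} F.~W.~J.~Olver, Uniform asymptotic expansions for Weber parabolic cylinder functions of large orders, \emph{J. Res. Nat. Bur. Standards B} {\bf 63} (1959) 131; \emph{Asymptotics and Special Functions}, Academic Press (1974), Chapter 11.
\bibitem{Tit} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press (1986).
\bibitem{Bra} C.~Bracher, W.~Becker, S.~A.~Gurvitz, M.~Kleber and M.~S.~Marinov, Three-dimensional tunneling in quantum ballistic motion, \emph{Am. J. Phys.} {\bf 66} (1998) 38.
\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press (1993).
\end{thebibliography}

\end{article}
\end{document}
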